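\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Queue}{\mathsf{Queue}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\Register}{\mathsf{Register}}
\newcommand{\Mutex}{\mathsf{Mutex}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\call}{\mathtt{call}\,}
\newcommand{\ret}{\mathtt{ret}\,}
\newcommand{\pend}{\mathtt{pend}\,}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\cmd}[1]{\mathsf{#1}}

\title{On Reducing Linearizability to Reachability\\ without Progress Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bouajjani, Emmi, Enea, and Hamza reduced the linearizability of
data-independent queues, stacks, registers, and mutexes to reachability in a
product with a finite automaton. Their reduction examines only executions in
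which every operation returns, and so depends on a progress assumption.

We determine, for all four objects, how far that assumption can be removed.
Registers and mutexes admit finite automata for arbitrary executions. Queues
admit an automaton with one counter, and the counter is necessary. Stacks admit
a finite automaton for every bound on the number of pending pops. For
unboundedly many finite-state threads, the resulting problems for queues,
mutexes, and stacks are Ackermann-complete. With no bound on pending pops,
stack linearizability is undecidable, even for data-independent implementations
with a single producer.
\end{abstract}

\section{Introduction}

An operation on a concurrent object need not return. It may wait for room in a
buffer, or for a lock that is never released. Linearizability~\cite{HW} accounts
for such \emph{pending} operations: each may be discarded, or may take effect
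with any result. A pending dequeue can thus explain the disappearance of one
value, and the execution does not say which one.

With unboundedly many threads, verifying linearizability is undecidable in
general~\cite{BEEH13}. Bouajjani, Emmi, Enea, and Hamza~\cite{BEEH} gave
conditions on a specification $\Sp$ under which one finite automaton $\A$
satisfies
\[
  \I \sqsubseteq \Sp \iff \I\cap\A=\emptyset
\]
for every data-independent implementation $\I$. They applied this theorem to
the queue, stack, register, and mutex. It concerns completed executions, a
restriction justified by assuming that pending operations can always finish
without further calls. The extension to priority queues~\cite{BEW} assumes the
same.

The assumption is costly precisely where the reduction yields decidability.
Consider a program with $s$ shared data variables whose pending operations can
always finish. After $s+1$ consecutive insertions it has lost a value, which
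$s+1$ consecutive removals reveal. So no correct finite-memory queue or stack
meets the assumption.

In this work we remove the assumption. For the queue and the mutex, we show
that a single greedy choice of results for the pending operations is always
optimal. Violations then become inequalities between two counts. For the stack,
we show that $k$ pending pops need only be matched against a bounded number of
values. When $k$ is unbounded, the choice of when to use the pending pops is
rich enough to check the computations of a counter machine.

Our contributions are:
\begin{itemize}
\item reductions with no progress assumption for the register, mutex, and
queue, and a reduction for the stack with any fixed number of pending pops and
arbitrarily many pending pushes (Theorem~\ref{th:main});
\item proofs that neither the counter used for the queue nor the bound used for
the stack can be dropped (Theorems~\ref{th:counter} and~\ref{th:undec}); and
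\item the exact complexity of the decidable queue, mutex, and stack problems
(Theorem~\ref{th:ack}).
\end{itemize}
Our results concern these four objects. For arbitrary specifications meeting
the conditions of~\cite{BEEH}, a finite automaton for all executions need not
exist, since the queue is a counterexample.

Section~\ref{sec:lin} fixes definitions, and Section~\ref{sec:closed} treats
executions whose results are all known. Section~\ref{sec:red} gives the
reductions, and Section~\ref{sec:dec} their algorithmic consequences. The longer
proofs are in the appendix.

\section{Linearizability}\label{sec:lin}

Data values range over an infinite set. Each of our objects has an \emph{input}
method (enqueue, push, write, lock) and an \emph{output} method (dequeue, pop,
read, unlock). The \emph{events} are $\inp(x)$, an input with argument $x$;
$\out(x)$, an output returning $x$; and, for queues and stacks, $\emp$, an
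output reporting emptiness. A specification is a set of event sequences:
\begin{itemize}
\item $\Queue$ and $\Stack$ consist of the usual FIFO and LIFO sequences,
starting from the empty structure;
\item $\Register$ consists of the concatenations of blocks $\inp(x)\,\out(x)^*$;
\item $\Mutex$ consists of the concatenations of blocks $\inp(x)\,\out(x)$,
possibly followed by one input. As in~\cite{BEEH}, the value of an unlock
identifies the lock it releases.
\end{itemize}
All four are closed under prefixes, under \emph{renaming} (applying any function
to the values), and under \emph{projection} (deleting all events of some values,
and any $\emp$ events).

An \emph{execution} is a finite sequence of call and return actions. Each
operation has an identifier, one call, and at most one later return. A call
shows the method and, for an input, the argument. A return shows the event. An
operation is \emph{completed} if it returns, and \emph{pending} otherwise. It
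\emph{happens before} the operations called after its return.

\begin{definition}
An execution is \emph{linearizable} with respect to $\Sp$ if its completed
operations and some of its pending ones, with results chosen for the pending
outputs, can be ordered into a sequence of $\Sp$ that respects happens-before.
\end{definition}

An \emph{implementation} $\I$ is a set of executions closed under taking
prefixes, inserting the call of a new operation, moving a call left, and moving
a return right. We write $\I\sqsubseteq\Sp$ if all its executions are
linearizable. An execution is \emph{differentiated} if its inputs have distinct
arguments. We call $\I$ \emph{data independent} if it is closed under renaming
and each member is a renaming of a differentiated member.

An execution $e'$ \emph{relaxes} $e$ if every return of $e'$ occurs in $e$, and
is preceded in $e'$ by all the calls that precede it in $e$. This relation is
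transitive and includes the four closure operations above.

\begin{lemma}\label{lem:relax}
Renamings and relaxations of a linearizable execution are linearizable.
\end{lemma}
\begin{proof}
For a renaming, rename the linearization. If $e'$ relaxes $e$, truncate a
linearization of $e$ after the last operation $o$ completed in $e'$ (to the
empty sequence if there is none). Each retained operation is called before the
return of $o$ in $e$, so it occurs in $e'$. Each happens-before pair of $e'$
between retained operations is also one of $e$. \qed
\end{proof}

Automata read \emph{traces}, which omit identifiers. A completed operation with
event $E$ contributes the letters $\call E$ and $\ret E$. As in~\cite{BEEH},
the result is thus announced at the call, and each $\emp$ operation carries a
freely chosen dummy value. A pending operation contributes $\pend\inp(x)$ or
$\pend\out$. We write $\I\cap\A$ for the set of executions of $\I$ with a trace
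accepted by $\A$.

\begin{definition}
An \emph{observer} for $\Sp$ is an automaton $\A$ using finitely many values,
called \emph{colours}, such that $\I\sqsubseteq\Sp\iff\I\cap\A=\emptyset$ for
every data-independent implementation $\I$.
\end{definition}

A \emph{colouring} of $e$ is a trace of a renaming of $e$ that uses only
colours.

\begin{lemma}\label{lem:obs}
Suppose that every differentiated execution with a colouring accepted by $\A$
is non-linearizable. Suppose also that every non-linearizable differentiated
execution has an accepted colouring, possibly after moving calls left. Then
$\A$ is an observer.
\end{lemma}
\begin{proof}
Let $e\in\I$ be a renaming of a differentiated $e'\in\I$. An accepted trace of
$e$ is a colouring of $e'$, and so shows that $e'$ is not linearizable.
Conversely, if $e$ is not linearizable, neither is $e'$, by
Lemma~\ref{lem:relax}. Moving calls of $e'$ and renaming then gives a member of
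$\I\cap\A$. \qed
\end{proof}

\section{Closed Executions}\label{sec:closed}

A differentiated execution is \emph{proper} if every return of $\out(x)$ follows
the call of $\inp(x)$ and, except for $\Register$, no two outputs return the
same value. A differentiated execution that is not proper is not linearizable.

In a proper execution, a value is \emph{matched} if a completed output returns
it. Otherwise it is \emph{unmatched} if its input is completed, and \emph{idle}
if its input is pending. A proper execution is \emph{closed} if it has no
pending outputs and no idle values.

An \emph{assignment} $\alpha$ is an injective partial map from pending outputs
to unmatched values. For $\Register$, only the empty assignment is allowed. The
closed execution $e_\alpha$ is obtained from $e$ by appending a return
$\out(\alpha(w))$ for each $w$ in the domain of $\alpha$, and deleting the other
pending outputs and the idle values.

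\begin{lemma}\label{lem:assign}
A proper execution $e$ is linearizable iff some $e_\alpha$ is.
\end{lemma}
\begin{proof}
A linearization of $e_\alpha$ is one of $e$. Conversely, take a linearization of
$e$. Delete the events of idle values and the pending outputs with result $\emp$
(for $\Register$, all pending outputs). The sequence stays legal. Its remaining
pending outputs return distinct unmatched values, which defines $\alpha$. The
appended returns add no happens-before pairs, so the sequence linearizes
$e_\alpha$. \qed
\end{proof}

We stamp actions with their positions, and keep the stamps when other actions
are deleted. A \emph{cut} is a half-integer. The \emph{span} of an operation is
the set of cuts after its call and before its return, if any. An ordering
respects happens-before iff its operations can be \emph{placed} at
non-decreasing cuts of their spans. Indeed, one can place each operation just
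after the latest call among itself and its predecessors in the ordering.

For queues, stacks, and mutexes, let $a_x,b_x$ be the stamps of the call and
return of $\inp(x)$, and $c_x,d_x$ those of $\out(x)$. A missing action has
stamp $\infty$. The \emph{zone} of $x$ is the set $Z_x$ of cuts $t$ with
$b_x<t<c_x$. In a closed execution, $x$ must be in the structure throughout
its zone. For registers and mutexes, let $B_x$ be the first return and $C_x$ the
last call of an operation on $x$, except that $C_x=\infty$ for an unmatched
value of a mutex.

The next lemma collects characterizations that are essentially known; see
Section~\ref{sec:related}. Appendix~\ref{app:closed} proves them in the form we
need.

\begin{lemma}\label{lem:closed}
A closed execution is non-linearizable iff it satisfies \textup{(Q)} or
\textup{(E)} for $\Queue$, \textup{(S)} or \textup{(E)} for $\Stack$, and
\textup{(B)} for $\Register$ and $\Mutex$:
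\begin{description}
\item[(Q)] some values $x,y$ have $b_x<a_y$ and $d_y<c_x$;
\item[(S)] for some cuts $L\le R$, every cut in $[L,R]$ lies in the zone of a
value $x$ with $a_x>L$ or $d_x<R$;
\item[(E)] the span of some $\emp$ operation is covered by zones;
\item[(B)] some values $x\ne y$ have $B_x<C_y$ and $B_y<C_x$.
\end{description}
\end{lemma}

\begin{example}
Let the stamps $(a,b,c,d)$ be $(2,3,6,9)$ for $x$, $(1,5,8,10)$ for $y$, and
$(4,7,11,12)$ for $z$. Then (S) holds with $L=3.5$ and $R=10.5$. The stack
criterion in the appendix of the 2015 arXiv version of~\cite{BEEH} asks for a
value whose pop is covered by values pushed after it. It misses this execution:
the only ordered pushes are those of $x$ and $z$, and $Z_z$ does not cover the
pop of $x$. We therefore construct all our automata directly.
\end{example}

\section{Reducing Linearizability to Reachability}\label{sec:red}

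By Lemma~\ref{lem:assign}, an observer has to refute all assignments at once.
We first eliminate this universal quantifier, and then recognize the conditions
that remain.

\subsection{Classes of Violations with Pending Operations}

Let $U(t)$ count the unmatched values whose input returns before $t$. Let $W(t)$
count the pending outputs called before $t$.

\begin{lemma}\label{lem:count}
A proper $\Queue$ execution is non-linearizable iff one of the following holds:
\begin{description}
\item[(Q1)] some matched $x,y$ have $b_x<a_y$ and $d_y<c_x$;
\item[(Q2)] some matched $y$ has $U(a_y)>W(d_y)$;
\item[(Q3)] for some $\emp$ operation, each cut $t$ of its span lies in the zone
of a matched value or satisfies $U(t)>W(t)$.
\end{description}
A proper $\Mutex$ execution is non-linearizable iff one of the following holds:
\begin{description}
\item[(M1)] for some $x\ne y$, an operation on $x$ happens before one on $y$,
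and an operation on $y$ happens before one on $x$;
\item[(M2)] some matched $x$ has $U(C_x)>W(B_x)$;
\item[(M3)] some cut $t$ has $U(t)\ge W(t)+2$.
\end{description}
A proper $\Register$ execution is non-linearizable iff \textup{(M1)} holds.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:assign} and~\ref{lem:closed}, which give the register
case at once. Let $u_1,u_2,\ldots$ be the unmatched values of $e$, in the order
in which their inputs return.

$(\Leftarrow)$ If $U(s)\ge W(t)+j$, then in every $e_\alpha$ at least $j$ of the
$u_i$ have $b_{u_i}<s$ and $c_{u_i}>t$. Hence, in every $e_\alpha$, (Q2) gives
(Q), (Q3) gives (E), and each of (M2) and (M3) gives (B). Conditions (Q1) and
(M1) give (Q) and (B) directly.

$(\Rightarrow)$ Let $\alpha$ send the $i$th pending output, in order of call, to
$u_i$ whenever both exist. In $e_\alpha$,
\begin{equation}\label{eq:greedy}
 b_{u_i}<s \text{ and } c_{u_i}>t \quad\Longrightarrow\quad U(s)\ge i>W(t),
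\end{equation}
where $U$ and $W$ still refer to $e$. Consider a violation of $e_\alpha$.

If it is (E), then \eqref{eq:greedy} with $s=t$ gives (Q3).

Suppose it is (Q). If $y=u_j$, then $d_y$ is finite and follows all calls, so
$c_x=\infty$. Thus $x=u_i$ with $i>j$, and $b_x>b_y>a_y$, a contradiction. So
$y$ is matched in $e$. If $x$ is too, we have (Q1). Otherwise
\eqref{eq:greedy} gives (Q2).

Suppose it is (B). In $e_\alpha$ we have $B_{u_i}=b_{u_i}$ and
$C_{u_i}=\max(a_{u_i},c_{u_i})$. If both values are matched in $e$, we have
(M1). If $x$ is matched in $e$ and $y=u_i$, then $b_{u_i}<C_x$, and either
$B_x<a_{u_i}$ or $B_x<c_{u_i}$. These give (M1) and (M2), respectively. Finally,
let the values be $u_i,u_j$ with $i<j$. Since $a_{u_i}<b_{u_i}<b_{u_j}$, we get
$b_{u_j}<c_{u_i}$. At $t=b_{u_j}+\frac12$ we have $U(t)\ge i+1$ and
$W(t)\le i-1$, which is (M3). \qed
\end{proof}

For stacks we use a bounded search instead. If $J$ is a set of unmatched values,
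let $e|J$ be $e$ with all other unmatched values deleted.

\begin{lemma}\label{lem:few}
A proper $\Queue$ or $\Stack$ execution $e$ with at most $k$ pending outputs is
non-linearizable iff $e|J$ is non-linearizable for some $J$ with
$|J|\le 3\cdot k!$.
\end{lemma}
\begin{proof}
A linearization of $e$ projects to one of $e|J$. Conversely, suppose that every
$e_\alpha$ has a violation. We can choose one involving at most one value
$u_\alpha$ that is unmatched in $e_\alpha$. In (Q), $y$ is matched. In (S) and
(E), the zones of the unmatched values involved are nested, so the largest
suffices.

Build a tree of assignments with the empty one at the root. The children of
$\alpha$ are the assignments $\alpha\cup\{w\mapsto u_\alpha\}$, for pending
outputs $w$ outside its domain. If there is no $u_\alpha$, then $\alpha$ is a
leaf. The tree has at most $\sum_{i\le k}k!/(k-i)!\le3\cdot k!$ nodes. Let $J$
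collect their values $u_\alpha$.

Given an assignment $\beta$ for $e|J$, take a deepest node
$\alpha\subseteq\beta$. Then $u_\alpha$, if defined, is outside the range of
$\beta$. The values and $\emp$ operations involved in the chosen violation of
$e_\alpha$ form a non-linearizable projection. The same operations, with the
same happens-before order, form a projection of $(e|J)_\beta$. So no
$(e|J)_\beta$ is linearizable. \qed
\end{proof}

\subsection{Recognizing Each Class of Violations}

An automaton \emph{recognizes} a property if a proper execution has the property
exactly when one of its colourings is accepted. Properties recognized by finite
automata are closed under union and intersection, by using pairs of colours. A
\emph{one-counter automaton} has one counter that it can increment, decrement,
and test for zero.

\begin{lemma}\label{lem:aut}
Finite automata recognize \textup{(Q1)} and \textup{(M1)}, and also
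\textup{(Q)}, \textup{(S)}, and \textup{(E)} on closed executions. One-counter
automata recognize \textup{(Q2)} and \textup{(Q3)}.
\end{lemma}
\begin{proof}
An automaton can \emph{name} a value by checking that its colour occurs in
exactly one input call. It then sees the actions on that value. It can name an
$\emp$ operation in the same way, through its dummy value. This handles (Q),
(Q1), and (M1).

To certify that cuts lie in zones we use \emph{tracks}, which adapt the covering
chains of~\cite{BEEH}. A colour $\gamma$ is a track if $\pend\inp(\gamma)$ does
not occur, and the occurrences of $\ret\inp(\gamma)$ and $\call\out(\gamma)$
form a word in $(\ret\inp(\gamma)\cdot\call\out(\gamma))^*$. A track has as many
completed outputs as values, so all its values are matched. At a cut inside one
of these pairs of letters, more inputs of colour $\gamma$ have returned than
outputs of that colour have been called. The cut therefore lies in the zone of a
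value of the track.

Conversely, matched values with disjoint non-empty zones form a track that
certifies all these zones. Two tracks suffice for any union of zones of matched
values: take a minimal subfamily with the same union, sort it by left endpoint,
and alternate between the tracks.

For (E), name the $\emp$ operation and cover its span with two tracks and at
most one named unmatched value. For (S), guess $L$ and $R$ and cover $[L,R]$
likewise. Here the colour of each value used also carries a bit. The automaton
checks that no input with bit $0$ is called before $L$, that no output with bit
$1$ returns after $R$, and that the named unmatched value has bit $0$.

For (Q2) and (Q3), use a colour $\gamma$ that is checked to occur in no output.
Counting the letters $\ret\inp(\gamma)$ gives a lower bound on $U$, which is
exact when all unmatched values have this colour. Counting $\pend\out$ gives
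$W$. The counter holds the difference, with its sign in the finite control. For
(Q2), stop incrementing at $a_y$, stop decrementing at $d_y$, and test for
positivity. For (Q3), test for positivity at each cut of the span that two
tracks do not certify. \qed
\end{proof}

\begin{theorem}\label{th:main}
The following hold for implementations with arbitrary pending operations.
\begin{enumerate}
\item $\Register$ and $\Mutex$ have finite observers.
\item $\Queue$ has a one-counter observer.
\item For $\Sp\in\{\Queue,\Stack\}$ and every $k\ge0$, one can construct a finite
automaton $\A_k$ with the following property. For every data-independent $\I$,
we have $\I\cap\A_k=\emptyset$ iff all executions of $\I$ with at most $k$
pending outputs are linearizable.
\end{enumerate}
In particular, $\I\sqsubseteq\Sp\iff\I\cap\A_k=\emptyset$ whenever each
execution of $\I$ is a prefix of one in $\I$ with at most $k$ pending outputs.
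\end{theorem}

\begin{proof}
A finite automaton detects the differentiated executions that are not proper.
It accepts when $\ret\out(\gamma)$ occurs with no earlier input call of colour
$\gamma$. Except for $\Register$, it also accepts when $\gamma$ occurs in exactly
one input call and in at least two output returns. We include this automaton in
each construction, and consider proper executions from now on.

Part~2 and the register follow from Lemmas~\ref{lem:obs}, \ref{lem:count},
and~\ref{lem:aut}.

For the mutex it remains to handle (M2) and (M3). Both have the form
$U(s)\ge W(t)+j$, where $j\in\{1,2\}$ and the automaton can locate or guess $s$
and $t$. Suppose the inequality holds, and let $m=W(t)$. Give a colour $\gamma$
to $m+j$ unmatched values whose inputs return before $s$. Move their calls, and
the calls of the first $m$ pending outputs, to the front, so that the trace
begins with
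\[
 (\call\inp(\gamma))^j\,(\call\inp(\gamma)\cdot\pend\out)^m .
\]
The automaton checks for a prefix of this shape, with any $m$, that ends before
$s$ and $t$. It also checks that no output has colour $\gamma$, that no
$\ret\inp(\gamma)$ follows $s$, and that no further $\pend\out$ precedes $t$.
The rearranged execution passes these checks. Conversely, the $m+j$ inputs in
the prefix are completed, so the checks imply $U(s)\ge m+j$ and $W(t)=m$.
Lemma~\ref{lem:obs} gives part~1.

For part~3, $\A_k$ checks that there are at most $k$ letters $\pend\out$, and
names a set $J$ of at most $3\cdot k!$ unmatched values. For each of the
boundedly many assignments $\alpha$ into $J$, it runs a copy of the automaton
for the violations of Lemma~\ref{lem:closed}, on a separate component of the
colours. This copy reads an assigned letter $\pend\out$ as the corresponding
output call, skips the other such letters, and reads the appended returns at
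the end. The colours of $J$ are guessed initially. If the copy names an
unmatched value, that value is required to be in $J$. As tracks contain only
matched values, the copy can accept iff $(e|J)_\alpha$ has a violation. We let
$\A_k$ accept when all copies do.

By Lemmas~\ref{lem:assign} and~\ref{lem:few}, a differentiated execution has an
accepted colouring iff it is non-linearizable and has at most $k$ pending
outputs. Renaming preserves the number of pending outputs, so the argument of
Lemma~\ref{lem:obs} gives part~3. The last assertion holds because prefixes of
linearizable executions are linearizable. \qed
\end{proof}

The progress assumption of~\cite{BEEH} implies the hypothesis of the last
assertion with $k=0$. Even that case is more general, since inputs may block
forever.

\subsection{Necessity of the Counter}

Moving calls allowed a finite automaton to compare two counts for the mutex. The
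same device handles (Q2), so finite automata suffice for queue implementations
that never report emptiness. Condition (Q3) involves unboundedly many
comparisons, and Appendix~\ref{app:counter} shows that no rearrangement avoids
them.

\begin{theorem}\label{th:counter}
$\Queue$ has no finite observer.
\end{theorem}

\section{Decidability and Complexity}\label{sec:dec}

We use the class $\Cl$ of~\cite{BEEH}, with no progress assumption. A program has
finitely many shared variables, and each operation has finitely many local
ones. Variables hold Booleans or data values. A method is a finite graph of
atomic steps, each of which may test and assign Booleans and copy data. Data are
never tested, and uninitialized data variables hold arbitrary values. Any number
of operations may run concurrently. Such a program defines a data-independent
implementation.

We need two results on reachability in vector addition systems with states
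(VASS), that is, finite automata with counters over $\mathbb N$ and no zero
tests. Deciding whether $(q_f,\mathbf 0)$ is reachable from $(q_0,\mathbf 0)$ is
Ackermann-hard~\cite{CO,Leroux}. It is decidable in Ackermannian time~\cite{LS},
even when one of the counters may be tested for zero~\cite{GCL}.

\begin{theorem}\label{th:ack}
For programs in $\Cl$, linearizability with respect to $\Queue$ or $\Mutex$ is
Ackermann-complete. For each fixed $k\ge0$, so is linearizability with respect to
$\Stack$ of all executions with at most $k$ pending pops. For $\Register$,
non-linearizability reduces to VASS coverability.
\end{theorem}

The proof is in Appendix~\ref{app:ack}. For queues and stacks, hardness holds
even if outputs can always finish and only completed executions are examined.
The EXPSPACE bound stated in~\cite{BEEH} therefore does not extend to programs
whose inputs may block.

It remains to ask whether the bound $k$ can be removed for stacks.

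\begin{theorem}\label{th:undec}
Linearizability of programs in $\Cl$ with respect to $\Stack$ is undecidable.
This holds even if pops never report emptiness and pushes are never concurrent
with each other.
\end{theorem}

Hence $\Stack$ has no observer $\A$, of any kind, for which
$\I\cap\A=\emptyset$ is decidable over $\Cl$. The proof, in
Appendix~\ref{app:undec}, builds a program that guesses a computation of a
counter machine without checking its zero tests. The program pushes values that
it never returns, and starts pops that never finish. A correct halting
computation leaves every linearization one pending pop short. Any incorrect
guess allows one more value to stay in the stack forever, which makes up the
shortfall.

\section{Related Work}\label{sec:related}

For regular specifications, verifying linearizability is EXPSPACE-complete with
boundedly many threads~\cite{AMP,Hamza} and undecidable with unboundedly
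many~\cite{BEEH13}. Theorem~\ref{th:undec} needs only the ordinary stack and
data-independent programs. Data independence goes back to Wolper~\cite{Wolper},
and Abdulla et al.~\cite{AHHJR} combined it with observers for concurrent data
structures.

The closest work is~\cite{BEEH}, from which we take the form of the reduction,
the class $\Cl$, the covering chains, and the idea of moving calls to simplify
automata. Bouajjani, Enea, and Wang~\cite{BEW} treat priority queues using
register automata, again for completed executions.

The queue conditions of Lemma~\ref{lem:closed} come from Chakraborty et
al.~\cite{CHSV}, who assume purely blocking implementations, and
from~\cite{BEEH}. Zones and condition (B) come from Gibbons and
Korach~\cite{GK}. Condition (S) expresses the failure of the recursive stack
monitor of Abdulla et al.~\cite{AGJKM}, and our proof of it follows their
decomposition. Lee and Mathur~\cite{LM} give related monitors. Both monitoring
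papers consider completed histories.

\section{Conclusion}

For registers, mutexes, and queues, linearizability reduces to reachability with
no progress assumption, and only the queue requires a counter. For stacks, the
reduction tolerates any fixed number of pending pops, while the unrestricted
problem is undecidable. We have not determined which of these behaviours
priority queues exhibit.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:closed}}\label{app:closed}

\paragraph{The conditions exclude a linearization.}
Under (Q), $x$ is enqueued before $y$, and $y$ is dequeued while $x$ is still
present. Under (E), the structure is non-empty wherever the $\emp$ operation is
placed. Under (B), each of the blocks of $x$ and $y$ must precede the other;
here we use that an unmatched lock must come last.

Under (S), place a linearization at cuts, and project it to the values with
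$a_x>L$ or $d_x<R$. The stack is non-empty before, during, and after the
operations placed at each cut of $[L,R]$. Its bottom value $x$ is therefore the
same throughout. This value is pushed before $L$, and popped after $R$ or never.
So $a_x<L$ and $d_x>R$, a contradiction.

For the converse, assume the relevant conditions fail. They then fail in every
projection, so we may use induction on the number of operations.

\paragraph{Register and mutex.}
For $x\ne y$, draw an edge $x\to y$ if $B_x<C_y$. In any set of at least two
values, let $x,y$ have the two smallest values of $B$. An edge into $x$ from the
set implies $B_y<C_x$, and one into $y$ implies $B_x<C_y$. So one of them has no
incoming edge, and the graph is acyclic. List the values in topological order.
For each value, list its input and then its outputs in order of call. This
respects happens-before. An unmatched lock has edges from all other values, so
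it comes last.

\paragraph{Splitting a queue or stack execution.}
Let $t$ be a cut in no zone. The \emph{left part} consists of the matched values
whose two calls precede $t$, and the $\emp$ operations called before $t$. The
\emph{right part} is the rest.

All returns of the right part follow $t$. This is clear for its $\emp$
operations and its values with $a_x>t$. Its other values have $c_x>t$, and then
$b_x>t$ because $t\notin Z_x$. So nothing on the right happens before anything
on the left. A linearization of the left part ends with an empty structure.
Hence linearizations of the two parts can be concatenated.

If there is an $\emp$ operation, its span contains such a cut $t$, as (E) fails.
Split the other operations at $t$, linearize both parts by induction, and put
the $\emp$ operation between them. We may thus assume there is none.

\paragraph{Queue.}
For $x\neq y$, draw an edge $x\to y$ if $b_x<a_y$ or $d_x<\max(a_y,c_y)$. In any
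non-empty set of values, let $x$ minimize $b$ and let $y$ minimize $d$. An edge
into $x$ from the set must be of the second kind, and implies
$d_y<\max(a_x,c_x)$. An edge into $y$ must be of the first kind, and implies
$b_x<a_y$. If both exist, then $a_x<b_x<a_y<d_y<c_x$, which is (Q). So the graph
is acyclic.

Let $x_1,\ldots,x_n$ be a topological order. Matched values come first. With
$\varepsilon=1/(2n+1)$, perform $\inp(x_i)$ and, if it exists, $\out(x_i)$ at
the respective times
\[
 \max_{j\le i}a_{x_j}+i\varepsilon
 \qquad\text{and}\qquad
 \max_{j\le i}\max(a_{x_j},c_{x_j})+(n+i)\varepsilon .
\]
As no edge points backwards, each time lies between the call and the return of
its operation. Inputs occur in index order, so do outputs, and each output
follows its input. This is a FIFO linearization.

\paragraph{Stack.}
If some $Z_x$ is empty, then $x$ is matched and its two spans share a cut. Insert
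$\inp(x)\,\out(x)$ at that cut into a linearization of the rest.

Otherwise let $L$ be the first cut in any zone. Let $R$ be the last one if all
values are matched, and a cut after all actions if not. If a cut of $[L,R]$ lies
in no zone, split there; both parts are non-empty. If not, the failure of (S)
gives an $x$ with $a_x<L$ and $d_x>R$. The first return has stamp $L-\frac12$, so
nothing happens before $\inp(x)$. Let $v$ linearize the other values.

If $x$ is unmatched, take $\inp(x)\,v$. If $x$ is matched, then $d_x>R$ shows
that all values are matched. The last call then has stamp $R+\frac12$, so
$\out(x)$ happens before nothing. Take $\inp(x)\,v\,\out(x)$. \qed

\subsection{Proof of Theorem~\ref{th:counter}}\label{app:counter}

For differentiated $e$, let $\langle e\rangle$ be the set of renamings of
relaxations of $e$. It is an implementation. It is data independent, because the
calls of a relaxation that are not calls of $e$ are pending and can be given
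fresh arguments. By Lemma~\ref{lem:relax}, $\langle e\rangle$ is linearizable
iff $e$ is.

Suppose $\A$ is an observer with $N$ states. By the above, it accepts no
colouring of a linearizable differentiated execution.

Define a differentiated execution $e_0$. It begins with one completed enqueue
and the call of an $\emp$ operation $o$, continues with $N+1$ rounds, and ends
with the return of $o$. Round $j$ consists, in sequence, of a completed
$\inp(v_j)$, then $n_j$ calls of outputs that stay pending, then $n_j$ completed
enqueues of unmatched values, and then a completed $\out(v_j)$. We refer to
these pending calls as \emph{stalls}. Let $\rho_j$ be the number of returns
before the stalls of round $j$. It depends only on earlier rounds, so we can
choose $n_j>N(\rho_j+1)$.

Conditions (Q1) and (Q2) fail in $e_0$. At each cut of the span of $o$ outside
the zones of the $v_j$, we have $U=W+1$. By Lemma~\ref{lem:count}, $e_0$ is not
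linearizable, but it becomes linearizable if the return of $o$ is deleted. It
also becomes linearizable if a stall of round $j$ is moved among the stalls of a
round $i<j$, since then $U=W$ just after round $i$.

Any relaxation of $e_0$ in which a stall of round $j$ precedes a stall of round
$i<j$ also relaxes such a modified execution. Call such a relaxation
\emph{inverted}. Inverted relaxations are thus linearizable.

Since $\langle e_0\rangle$ is not linearizable, $\A$ accepts a colouring of some
differentiated relaxation $e$ of $e_0$. Fix an accepting run. The execution $e$
is not linearizable. It therefore contains the return of $o$, hence all calls of
$e_0$, and it is not inverted.

At most $\rho_j$ returns precede any stall of round $j$ in $e$. So some
return-free factor of $e$ contains $N+1$ stalls of that round. The run is in the
same state $s_j$ just before two of them. This gives a loop on $s_j$ that reads
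only calls and starts with a stall of round $j$.

Choose $i<j$ with $s_i=s_j$, and move the loop of round $j$ to just before the
loop of round $i$. The resulting trace is still accepted. Only calls have moved
left, so it is a colouring of a differentiated relaxation of $e_0$. That
relaxation is inverted, and hence linearizable, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th:ack}}\label{app:ack}

\paragraph{Upper bounds.}
Take the automaton of Theorem~\ref{th:main}. We can rename all non-colours in a
run of the program to one colour without changing an accepted trace. So we may
assume that variables hold only colours.

At its call, an operation guesses whether it will return and with which event,
and it may return only as guessed. Build a VASS with one counter for each local
state, including the guess. Its control holds the shared variables and the state
of the automaton. For the queue, add the observer's counter, the only one tested
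for zero. From an accepting state, the VASS may enter a final phase that empties
the observer's counter and the counters of operations guessed to stay pending.

All counters can reach zero in this phase iff every promised return has
occurred. Thus $\I\cap\A\ne\emptyset$ is a reachability question in a system of
exponential size, and the bounds follow from~\cite{LS,GCL}.

For $\Register$, both (M1) and a failure of properness persist when all but at
most four operations are made pending. The finite control can then count the
promised returns, so coverability suffices.

\paragraph{Lower bound for queues and stacks.}
Take a VASS with states $Q$, in which each transition increments or decrements
one counter. The program has a shared data variable $z$, and a shared control
variable $s\in Q\cup\{\mathit{aborted},\mathit{full},\mathit{taken}\}$,
initially $q_0$.

An input has one step, enabled when $s=q_f$. It stores its argument in $z$ and
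sets $s$ to $\mathit{full}$. An output may return $\emp$ at once. Alternatively,
it fires an incrementing transition from $s$ and becomes a \emph{token} of that
counter. A token finishes in one of four ways:
\begin{itemize}
\item it fires a transition from $s$ decrementing its counter, and returns
$\emp$;
\item if $s\in Q\cup\{\mathit{aborted}\}$, it sets $s$ to $\mathit{aborted}$ and
returns $\emp$;
\item if $s=\mathit{full}$, it sets $s$ to $\mathit{taken}$ and returns $z$;
\item if $s=\mathit{taken}$, it returns $\emp$.
\end{itemize}
Every output can always finish. While $s\in Q$, the variable $s$ and the tokens
represent a reachable configuration.

If $(q_f,\mathbf 0)$ is reachable, simulate a run to it and let all outputs
return. Then complete an input, followed by an output returning $\emp$. This
completed execution is not linearizable.

Otherwise every execution is linearizable. At most one input takes its step,
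and tokens exist at that moment. The first of them to finish obtains $z$; if
none finishes, give the result $z$ to any of them. Place that output immediately
after the input, and all other completed outputs at their last steps.

\paragraph{Lower bound for mutexes.}
Outputs become tokens as before. A decrement now takes three steps, during which
all other steps are disabled. A token selects the transition; an input stores
its argument in $z$ and finishes; the token finishes with result $z$. Tokens
finish in no other way. In state $q_f$, the simulation may stop for good and let
two more inputs finish, one after the other.

Ordering the finished operations by their last steps gives a legal sequence,
except when both of these final inputs finish. In that case a remaining token
can be placed between them. If $(q_f,\mathbf 0)$ is unreachable, there always is
one. If it is reachable, some completed execution has two unmatched locks. \qed

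\subsection{Proof of Theorem~\ref{th:undec}}\label{app:undec}

\paragraph{Machines.}
Consider machines with finitely many rules $(q,m,r,m',r',q')$, where $m,m'\ge1$
and $r,r'\ge0$. For each $h\ge0$, such a rule leads from $(q,mh+r)$ to
$(q',m'h+r')$. It is undecidable whether a state $q_f$ is reachable from
$(q_0,1)$. Indeed, encode the counters of a two-counter machine~\cite{Minsky} as
$2^i3^j$. For $p\in\{2,3\}$, an increment, a decrement, and a successful zero
test use $(m,r,m',r')=(1,0,p,0)$, $(p,0,1,0)$, and $(p,r,p,r)$ with $0<r<p$,
respectively.

\paragraph{The script.}
Given a machine, we describe executions made of five \emph{moves}. All pushed
values are distinct, and each is either \emph{junk} or a \emph{guard}.
\begin{itemize}
\item $\mathit{junk}$: a completed push of a value that no pop will return;
\item $\mathit{stall}$: the call of a pop that never returns;
\item $\mathit{open}$: a completed push of a new guard;
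\item $\mathit{close}$: the call of a pop reserved for the most recent guard;
\item $\mathit{release}$: the return of such a pop, with its guard as result.
\end{itemize}
The first guard is the \emph{base}. Every other guard is a \emph{frame} or a
\emph{dummy}. A dummy is released immediately after it is closed. The moves are
grouped into commands, which update two numbers $n$ and $f$, initially zero:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\cmd{inc} & \mathit{stall} & n:=n+1\\
\cmd{dec} & \mathit{junk} & n:=n-1,\ \text{enabled only if } n>0\\
\cmd{frame} & \mathit{close},\ \mathit{junk},\ \mathit{open}\text{ a frame} & f:=f+1\\
\cmd{test} & \mathit{close},\ \mathit{junk},\ \mathit{open}\text{ a dummy},\ \mathit{stall} &\\
\cmd{drop} & \mathit{release}\text{ a frame},\ \mathit{stall} & f:=f-1
\end{array}
\]
Thus $f$ counts the frames opened and not yet released.

The script starts in state $q_0$ by opening the base, pushing one junk value,
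and performing $\cmd{inc}$. In state $q$, it may choose a rule
$(q,m,r,m',r',q')$ and move to $q'$ by the \emph{round}
\[
 \cmd{frame};\ (\cmd{frame};\cmd{dec}^m)^*;\ \cmd{dec}^r;\ \cmd{test};\
 (\cmd{drop};\cmd{inc}^{m'})^*;\ \cmd{inc}^{r'};\ \cmd{drop}.
\]
The first frame of a round is its \emph{marker}, and the last $\cmd{drop}$
releases it. Each other $\cmd{drop}$ releases any unreleased frame other than
the marker. In state $q_f$, the script may \emph{finish} by performing
$\cmd{dec}^*$, a $\mathit{close}$, and the release of the base.

A finished run is \emph{faithful} if $n=0$ at every $\cmd{test}$ and at the final
$\mathit{close}$, and $f=0$ at the end of every round. In a faithful run, the two
loops of each round are taken the same number $h$ of times, and the round changes
$n$ from $mh+r$ to $m'h+r'$. Conversely, every machine step can be simulated in
this way. So a faithful run exists iff the machine reaches $q_f$.

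\paragraph{The program.}
Shared Booleans hold the position in the script, and one shared data variable
holds the most recent guard. Each move is a step of the operation concerned,
which waits until the script permits it. A closing pop copies the guard and its
kind into local variables, and waits for its release. A pop that stalls in an
$\cmd{inc}$ may take one further step, to enable a $\cmd{dec}$, and then blocks
forever. So $n$ is the number of these pops that have not taken that step. All
other stalls block at once. This is a program in $\Cl$.

Each run $\sigma$ of the script, finished or not, gives an execution $e_\sigma$
of the program. It has no overlapping pushes and no $\emp$ operations.
Conversely, the steps behind any differentiated execution $e$ of the program
follow some run $\sigma$. Calls precede first steps and returns follow last
steps, so $e$ relaxes $e_\sigma$. By data independence and
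Lemma~\ref{lem:relax}, it suffices to prove that $e_\sigma$ is non-linearizable
iff $\sigma$ is finished and faithful.

A \emph{gap} starts at a $\mathit{close}$ and ends at the return of the next
$\mathit{open}$. The final gap lasts to the end. Every cut after the first
$\mathit{close}$ lies in a gap or in the zone of a guard. Junk pushed by
$\cmd{frame}$ or $\cmd{test}$ is \emph{gap junk}. Junk pushed by $\cmd{dec}$ is
\emph{inner junk}; it is pushed within the zone of the most recent guard.

Let $N_s$ and $N_j$ count the stalls and the junk values so far. Inspection of
the commands shows that, between commands,
\begin{equation}\label{eq:inv}
 N_s-N_j=n-1-f .
\end{equation}
At a gap, these four numbers are taken just before its $\mathit{close}$.

\begin{lemma}
If $\sigma$ is finished and faithful, then $e_\sigma$ is not linearizable.
\end{lemma}
\begin{proof}
All guards are released, so only stalls can pop junk. Suppose there is a
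linearization, placed at cuts. The base is pushed first. When it is popped,
every value pushed so far has therefore been popped. Hence its pop is in the
zone of no guard, and lies in a gap $G$. All junk pushed before $G$ is popped
before the base.

If $G$ is the final gap, then \eqref{eq:inv} gives $N_j=N_s+1$, and there are
too few stalls. Otherwise, let $T$ be the gap of the $\cmd{test}$ in the round
of $G$, and let $\delta$ be the dummy opened there.

The base and all frames of this round are pushed before $\delta$. They are
popped before the round ends, whereas the pop of $\delta$ is called after it
ends. By the LIFO discipline, they are all popped before $\delta$ is pushed. So
is every inner junk value pushed between $G$ and $T$, since it lies above one of
these frames.

Take the counts at $T$, where $n=0$ and $f$ is the number of frames of the
round. Of the junk pushed before $T$, only the gap junk of these $f$ frames can
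remain when $\delta$ is pushed. By \eqref{eq:inv}, at least $N_j-f=N_s+1$ junk
values have then been popped. But only $N_s$ stalls are called before the push
of $\delta$ returns. \qed
\end{proof}

\begin{lemma}
If $\sigma$ is unfinished or unfaithful, then $e_\sigma$ is linearizable.
\end{lemma}
\begin{proof}
Place each push in its span. Place all pops at cuts immediately following
$\mathit{close}$ moves, as follows. Each guard is popped at its own
$\mathit{close}$, except for the base and at most one frame, whose pops are
specified below. Before popping a guard, pop the junk above it, using stalls in
order of call. No other junk is popped.

This gives a linearization provided there are enough stalls at every gap. If
$\ell$ junk values remain in the stack after the pops of a gap, the requirement
is $N_j-\ell\le N_s$. By \eqref{eq:inv}, this is
\begin{equation}\label{eq:need}
 \ell+n\ge f+1 .
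\end{equation}
At gaps before the one where the base is popped, only inner junk has been
popped. There are at most as many $\cmd{dec}$ as $\cmd{inc}$ commands, so the
requirement holds there. If $\sigma$ is unfinished, we never pop the base, and
we are done.

Let $\sigma$ be finished, and consider its first failure of faithfulness. Call a
gap \emph{clear} if no guard remains in the stack after its pops. The gap junk
pushed in a clear gap is never popped.

\emph{Case 1: $n>0$ at the final gap.} Pop the base there. Since $f=0$,
\eqref{eq:need} holds.

\emph{Case 2: $n>0$ at the gap $T$ of a $\cmd{test}$.} Pop the base at the first
gap $G$ of that round, where $f=0$. All gaps from $G$ on are clear. At each of
them, every unreleased frame was opened in an earlier clear gap, so
$\ell\ge f$. From $G$ to $T$ the number $n$ does not increase, so $n\ge1$ at
these gaps. After $T$ we have $\ell\ge f+1$, because $T$ is clear and opens no
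frame. So \eqref{eq:need} holds throughout.

\emph{Case 3: $f>0$ at the end of a round.} Let $g$ be the most recently opened
frame that is unreleased at that point. It belongs to this round and is not its
marker. Pop the base at the first gap $G$ of the round. Pop $g$ at the first gap
$G'$ after the round, following the dummy closed there. This is within the span
of the pop of $g$, since $g$ is closed during the round and is not released
before $G'$. We check \eqref{eq:need} in three ranges.
\begin{itemize}
\item The gaps from $G$ up to and including the one that opens $g$ are clear, so
$\ell\ge f$ as in Case~2. Also $n\ge1$ at these gaps, since a $\cmd{dec}$
follows the opening of $g$ and no $\cmd{inc}$ intervenes.
\item At each later gap of the round, $g$ is still in the stack. The remaining
junk includes the gap junk of all $f$ frames opened so far in the round, and at
least one inner junk value above $g$. So $\ell\ge f+1$.
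\item All gaps from $G'$ on are clear. By the choice of $g$, every frame
unreleased at such a gap was opened in an earlier clear gap. So was the marker
of the faulty round, which has been released. So $\ell\ge f+1$. \qed
\end{itemize}
\end{proof}

By these two lemmas, the program is linearizable iff the machine does not reach
$q_f$. When it does reach $q_f$, the violating execution has no overlapping
pushes and no $\emp$ operations. This proves Theorem~\ref{th:undec}. \qed

\end{document}
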